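# Long-time relationship between haptotaxis and chemotaxis: a sharp threshold between relaxation and arbitrary dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** On finite time intervals, a nonlocal adhesion model of haptotaxis type can be approximated by a Keller–Segel type system with one cell population and finitely many chemicals. We study whether this correspondence survives for large times. To each family of chemicals we attach an explicit number $\Gamma$. We first prove that if $\xi\|g\|_\infty\Gamma<1$, where $\xi$ is the relaxation time and $g$ the mobility, then every weak solution approaches the equilibria of the adhesion model. This holds for degenerate diffusion and in every dimension. We then prove that the constant $1$ is optimal, and that arbitrarily close to it the chemotaxis system can have any finite-dimensional dynamics. Every smooth flow on a closed manifold is realized, up to an arbitrarily small error and modulo translations, on an exponentially attracting invariant manifold. The domain, diffusion, mobility and relaxation time are prescribed, and only the chemicals are chosen. In particular, there are chemotaxis systems with strange attractors whose solutions all become homogeneous when the relaxation time is shortened by an arbitrarily small fraction.

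## 1 Introduction

Cells find one another by touch, directly or through protrusions, and by following substances that other cells release. The first mechanism leads to nonlocal adhesion models, called haptotaxis models below. The second leads to chemotaxis systems of Keller–Segel type. This paper asks whether the two descriptions predict the same behavior for large times.

The adhesion model of Armstrong et al. (2006) was developed by Murakawa and Togashi (2015) and Carrillo et al. (2019) to account for population pressure and saturation. For one population it reads

$$
\partial_tu=\Delta\beta(u)-\nabla\cdot\big(g(u)\nabla W*u\big). \tag{1.1}
$$

Here $u\in[0,1]$ is the cell density and $W$ is an even interaction potential. A typical choice is $\beta(u)=\frac34u^4$ and $g(u)=u(1-u^3)$. We work on $\Omega=\mathbb R^N/(2\pi\mathbb Z)^N$, $N\ge1$. Any other period reduces to this one by rescaling $x$.

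In the chemotaxis system, the cells produce $M$ chemicals and respond to their gradients:

$$
\begin{cases}
\partial_tu=\Delta\beta(u)-\nabla\cdot\big(g(u)\nabla\Phi\big),\qquad \Phi=\sum_{j=1}^Ma_jv_j,\\
\xi\,\partial_tv_j=d_j\Delta v_j-v_j+u\qquad(j=1,\dots,M).
\end{cases}\tag{1.2}
$$

The $j$-th chemical has diffusivity $d_j>0$ and sensitivity $a_j\in\mathbb R$. Let $w_j$ be the periodic Green function of $1-d_j\Delta$. For $\xi=0$, system (1.2) is equation (1.1) with the potential $W_M=\sum_ja_jw_j$.

Ninomiya et al. (2017) replaced a nonlocal kernel by diffusing substances, and Murakawa and Tanaka (2024) did so for nonlocal advection in one dimension. Ishii et al. (2025) treated (1.1) and (1.2) in all dimensions. They showed that $\nabla W_M$ can approximate in $L^1$ the periodization of any integrable radial gradient field. They also showed that, for small $\xi$, suitable weak solutions of the two models are then close on a given finite time interval. They left the long-time comparison open.

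Equation (1.1) is formally a gradient flow; see, e.g., Makida and Murakawa (2026). For Keller–Segel systems, Lyapunov functionals are known for one attractant (Gajewski and Zacharias 1998) and for particular systems with several chemicals (Horstmann 2011; Jin and Wang 2020). Kernel approximation, however, generally requires sensitivities of both signs. One attractant and one repellent already allow Hopf bifurcations (Liu et al. 2013). Chaos has been observed numerically when cell growth is added (Painter and Hillen 2011).

Our results are expressed through the number

$$
\Gamma=\sup_{\kappa\in\mathbb Z^N\setminus\{0\},\ \tau\in\mathbb R}\ \left(-\sum_{j=1}^M\frac{a_j|\kappa|^2}{(1+d_j|\kappa|^2)^2+\tau^2}\right),
\qquad 0\le\Gamma\le\sum_{a_j<0}\frac{|a_j|}{4d_j}. \tag{1.3}
$$

We make two contributions. First, if $\xi\|g\|_\infty\Gamma<1$, then every weak solution of (1.2) approaches the equilibria of the haptotaxis model. Second, for every $\varepsilon>0$, the systems with $\xi\|g\|_\infty\Gamma<1+\varepsilon$ exhibit every structurally stable finite-dimensional dynamics on attracting invariant manifolds.

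The first result uses a frequency condition in the spirit of Popov (1961) and Nohel and Shea (1976). The second belongs to the theory of realization of vector fields, developed for parabolic equations by Poláčik (1992), Dancer and Poláčik (1999) and Vakulenko (2000), and for the Euler equations by Torres de Lizaur (2022). In those works one is free to choose the nonlinearity, spatially varying coefficients, or the domain. Here the nonlinearity and the domain are given, and the domain may be a circle. There are no growth terms, and the chemicals must keep the system within $\varepsilon$ of the regime in which all solutions relax.

Section 2 states the results and Section 3 proves relaxation. Section 4 realizes arbitrary flows in a finite system of resonant waves. Section 5 constructs chemicals that support these waves, and Section 6 reduces (1.2) to the wave system. Section 7 contains concluding remarks.

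## 2 Assumptions and main results

We assume the following throughout.

- **(H1)** $\beta\in C^2([0,1])\cap C^\infty((0,1))$, $\beta(0)=0$, and $\beta'>0$ on $(0,1)$.
- **(H2)** $g$ is Lipschitz on $[0,1]$, smooth and positive on $(0,1)$, and $g(0)=g(1)=0$.
- **(H3)** $\int_0^1s(1-s)\beta'(s)/g(s)\,ds<\infty$.

These hold for the example in Section 1. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm, $\langle\cdot,\cdot\rangle$ for the inner product and its extension as a duality pairing, and $\widehat W(\kappa)=\int_\Omega We^{-i\kappa\cdot x}dx$.

**Definition 2.1.** Let $0\le u_0\le1$ and $v_{0j}\in W^{1,\infty}(\Omega)$. A *global weak solution* of (1.2) takes these initial values, satisfies $0\le u\le1$, and has, for every $T>0$,

$$
u\in H^1(0,T;H^1(\Omega)^*),\quad \beta(u)\in L^2(0,T;H^1(\Omega)),\quad v_j\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega)).
$$

The equations for $v_j$ hold a.e., and $\partial_tu=-\nabla\cdot J$ in distributions, where $J=-\nabla\beta(u)+g(u)\nabla\Phi$. For $\xi=0$ we require $v_j=w_j*u$ in place of the conditions on $v_j$.

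Existence on every finite interval was proved by Ishii et al. (2025). The mean $m$ of $u$ is conserved, and we assume $0<m<1$. Let $\mathcal S_m(W)$ be the set of equilibria of (1.1) with mean $m$. By this we mean functions $0\le u\le1$ with $\beta(u)\in H^1(\Omega)$ and $\nabla\beta(u)=g(u)\nabla W*u$. Define

$$
\mathcal E_W(u)=\int_\Omega F(u)\,dx-\frac12\langle u-m,W*(u-m)\rangle,\qquad F(s)=\int_{1/2}^s(s-\sigma)\frac{\beta'(\sigma)}{g(\sigma)}\,d\sigma .
$$

By (H3), $F$ is bounded on $[0,1]$.

**Theorem 2.2.** *Let $\xi\ge0$ and $\xi\|g\|_\infty\Gamma<1$. Then every global weak solution of (1.2) satisfies $J\in L^2(\Omega\times(0,\infty))$ and*

$$
\operatorname{dist}_{L^2}\big(u(t),\mathcal S_m(W_M)\big)\to0\qquad(t\to\infty).
$$

*If $v_{0j}=w_j*u_0$ for all $j$, then also*

$$
\mathcal E_{W_M}(u(t))+\big(\|g\|_\infty^{-1}-\xi\Gamma\big)\int_0^t\|J\|^2\le\mathcal E_{W_M}(u_0)\qquad(t\ge0).
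$$

The hypothesis holds for every $\xi$ if all chemicals are attractants. For any fixed family it holds when $\xi$ is small. This gives a comparison that is uniform in time.

**Theorem 2.3.** *Let $W\in W^{1,1}(\Omega)$ be even, $0<m<1$ and $\varepsilon>0$. There is $\delta>0$ such that, whenever $\|\nabla W_M-\nabla W\|_{L^1}<\delta$ and $\xi\|g\|_\infty\Gamma<1$, every global weak solution of (1.2) with mean $m$ satisfies*

$$
\limsup_{t\to\infty}\operatorname{dist}_{L^2}\big(u(t),\mathcal S_m(W)\big)<\varepsilon .
$$

*If $v_{0j}=w_j*u_0$ for all $j$, then $\mathcal E_W(u(t))\le\mathcal E_W(u_0)+\varepsilon$ for all $t\ge0$.*

We will see that $u$ is continuous in time with values in $L^2(\Omega)$. Thus the chemotaxis solution never crosses a barrier of the haptotactic energy that lies more than $\varepsilon$ above its initial level.

To state the converse results, fix a closed smooth manifold $\mathcal M$, a smooth vector field $f$ on $\mathcal M$, and an integer $r\ge1$. Put $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $\mathcal H_m$ be the set of $(u,v_1,\dots,v_M)\in H^{N+3}(\Omega)^{1+M}$ such that $0<u<1$ and $u$ has mean $m$. For data in $\mathcal H_m$, "solution" means the classical solution.

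**Definition 2.4.** System (1.2) *realizes $f$ within $\varepsilon$ at density $m$* if there is a $C^{r+1}$ embedding $\iota:\mathcal M\times\mathbb T\to\mathcal H_m$ with the following properties.

1. We have $\iota(q,\theta)(x)=\iota(q,0)(x+\theta e_1)$, and these functions depend only on $x_1$. The $u$-component of $\iota$ is itself an embedding.
2. The image of $\iota$ is invariant. The solutions in it are $\iota(q(t),\theta(t))$, where
$$
\dot q=\tau\tilde f(q),\qquad\dot\theta=\omega(q),\qquad\|\tilde f-f\|_{C^r}<\varepsilon, \tag{2.1}
$$
for a constant $\tau>0$ and a function $\omega$.
3. Every solution starting in some neighborhood of the image in $\mathcal H_m$ is global and approaches the image exponentially.

**Theorem 2.5.** *Let $\xi>0$ and $0<m<1$ with $g'(m)\neq0$. Consider a finite, possibly empty, family of chemicals, with potential $W^0$ and number $\Gamma^0$. Assume that*

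$$
\xi g(m)\Gamma^0<1,\qquad g(m)\widehat{W^0}(\kappa)<\beta'(m)\quad(\kappa\ne0). \tag{2.2}
$$

*For every $\varepsilon>0$ one can add finitely many chemicals so that the resulting system (1.2) realizes $f$ within $\varepsilon$ at density $m$, and*

$$
\|\nabla W_M-\nabla W^0\|_{L^1}<\varepsilon,\qquad\xi g(m)\Gamma<1+\varepsilon .
$$

*The constant state $m$ remains linearly stable. All these conclusions persist under small changes of $m$, $\xi$, $a_j$ and $d_j$.*

The second condition in (2.2) says that the constant state is linearly stable for the haptotaxis model with potential $W^0$. Combining Theorems 2.2 and 2.5 gives our main result.

**Theorem 2.6.** *For every $\xi>0$ and $\varepsilon>0$ there are $m\in(0,1)$ and a finite family of chemicals with $\xi\|g\|_\infty\Gamma<1+\varepsilon$ such that the following hold.*

1. *With relaxation time $\xi$, system (1.2) realizes $f$ within $\varepsilon$ at density $m$.*
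2. *With any relaxation time in $[0,\xi/(1+\varepsilon)]$, every global weak solution with mean $m$ satisfies $u(t)\to m$ in $L^2(\Omega)$. This includes the haptotaxis model with potential $W_M$.*

**Remark 2.7.** Hyperbolic attractors persist under $C^1$-small perturbations. Taking for $f$ a suspension with a Smale–Williams solenoid gives an open set of parameters for which (1.2) has, modulo translations, a strange attractor of positive topological entropy. Taking an Anosov flow gives an attractor on which the shape of the cell density evolves by an Anosov flow.

**Remark 2.8.** Let $W$ be any potential covered by the approximation theorem of Ishii et al. (2025), and suppose that $\sup_{\kappa\neq0}g(m)\widehat W(\kappa)<\beta'(m)$. If $\beta'(1)>0$, this holds for all $m$ near $1$. A good approximation $W^0$ of $W$ then satisfies (2.2) for all small $\xi$. Hence a small kernel error and a small relaxation time do not by themselves give long-time agreement. The two must be coupled through $\Gamma$.

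## 3 Relaxation to equilibria of the haptotaxis model

We use the representative of $u$ that is continuous in $H^1(\Omega)^*$. We also use the following chain rule, which is Lemma 3.3 of Brezis (1973) in the Hilbert space $H^1(\Omega)^*$. If $G\in C^1([0,1])$ is convex and $G'(u)\in L^2(0,T;H^1(\Omega))$, then $\int_\Omega G(u(t))\,dx$ is absolutely continuous on $[0,T]$ and

$$
\frac d{dt}\int_\Omega G(u)\,dx=\langle J,\nabla G'(u)\rangle . \tag{3.1}
$$

**Lemma 3.1.** *Every global weak solution satisfies, for all $T>0$,*

$$
\int_\Omega F(u(T))\,dx+\frac1{\|g\|_\infty}\int_0^T\|J\|^2\le\int_\Omega F(u_0)\,dx+\int_0^T\langle\partial_tu,\Phi\rangle .
$$

*Proof.* For $0<\delta<1$, define $F_\delta$ like $F$ with $g+\delta$ in place of $g$. Then $F_\delta'(u)$ is a $C^1$ function of $\beta(u)$, with gradient $\nabla\beta(u)/(g(u)+\delta)$. By (3.1) and Young's inequality,

$$
\frac d{dt}\int_\Omega F_\delta(u)-\langle\partial_tu,\Phi\rangle
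=-\int_\Omega\frac{|J|^2+\delta J\cdot\nabla\Phi}{g(u)+\delta}
\le-\frac{1-\sqrt\delta}{\|g\|_\infty+\delta}\|J\|^2+\frac{\sqrt\delta}4\|\nabla\Phi\|^2 .
$$

Integrate in time and let $\delta\to0$, using $F_\delta\uparrow F$. ∎

The functions $y_j=v_j-w_j*u$ measure the lag of the chemicals. They vanish if $\xi=0$. For $\xi>0$ they solve

$$
\xi\partial_ty_j+(1-d_j\Delta)y_j=-\xi\,w_j*\partial_tu .
$$

Write $y_j=y_j^0+y_j^1$, where $y_j^0$ solves the homogeneous equation and $y_j^1(0)=0$. Then $\nabla y_j^0\in L^2(\Omega\times(0,\infty))$.

**Lemma 3.2.** *For every $T>0$,*

$$
\int_0^T\Big\langle\partial_tu,\sum_ja_jy_j^1\Big\rangle\le\xi\Gamma\int_0^T\|J\|^2,\qquad
\int_0^T\|\nabla y_j^1\|^2\le\Big(\frac\xi{4d_j}\Big)^2\int_0^T\|J\|^2 .
$$

*Proof.* Let $h$ equal $\partial_tu$ on $(0,T)$ and zero elsewhere. On $(0,T)$, the function $y_j^1$ agrees with the function whose space-time Fourier transform is

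$$
-\frac{\xi\,\hat h(\kappa,\omega)}{(1+d_j|\kappa|^2)(1+d_j|\kappa|^2+i\xi\omega)} .
$$

The real part of this multiplier is $-\xi/\big((1+d_j|\kappa|^2)^2+\xi^2\omega^2\big)$, and its modulus is at most $\xi/(4d_j|\kappa|^2)$. Moreover, $|\hat h|\le|\kappa|\,|\widehat{J1_{(0,T)}}|$. Both estimates follow from Plancherel's theorem and (1.3). ∎

*Proof of Theorem 2.2.* We have $\Phi=W_M*u+\sum_ja_jy_j$, and $W_M$ is even. The two lemmas therefore give

$$
\mathcal E_{W_M}(u(T))+\big(\|g\|_\infty^{-1}-\xi\Gamma\big)\int_0^T\|J\|^2\le\mathcal E_{W_M}(u_0)+\int_0^T\Big\langle J,\sum_ja_j\nabla y_j^0\Big\rangle .
$$

If $v_{0j}=w_j*u_0$, the last term vanishes. In general, $\mathcal E_{W_M}$ is bounded, and Young's inequality shows that $J\in L^2(\Omega\times(0,\infty))$. By Lemma 3.2, the same holds for every $\nabla y_j$.

Let $t_n\to\infty$. Choose $t_n'\in[t_n,t_n+1]$ with $\|J(t_n')\|+\sum_j\|\nabla y_j(t_n')\|\to0$. The identity

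$$
\nabla\beta(u)=g(u)\Big(\nabla W_M*u+\sum_ja_j\nabla y_j\Big)-J \tag{3.2}
$$

shows that $\beta(u(t_n'))$ is bounded in $H^1(\Omega)$. Since $\beta^{-1}$ is continuous, a subsequence of $u(t_n')$ converges in $L^2(\Omega)$ to some $u_\infty$. Passing to the limit in (3.2) gives $u_\infty\in\mathcal S_m(W_M)$.

Since $u(t_n)-u(t_n')\to0$ in $H^1(\Omega)^*$, we have $u(t_n)\rightharpoonup u_\infty$ in $L^2(\Omega)$. Let $G'=\beta$. By (3.1) and (3.2),

$$
\Big|\int_\Omega G(u(t_n))-\int_\Omega G(u(t_n'))\Big|\le\int_{t_n}^{t_n+1}\|J\|\,\|\nabla\beta(u)\|\to0 .
$$

Thus $\int_\Omega G(u(t_n))\to\int_\Omega G(u_\infty)$. As $G$ is strictly convex, the weak convergence is strong. This proves the theorem. The same convexity argument shows that $u\in C([0,\infty);L^2(\Omega))$. ∎

*Proof of Theorem 2.3.* Every $u\in\mathcal S_m(W_M)$ satisfies $|\nabla\beta(u)|\le\|g\|_\infty\|\nabla W_M\|_{L^1}$. So if $\nabla W_M\to\nabla W$ in $L^1$ along a sequence of families, any corresponding sequence of equilibria has a uniformly convergent subsequence. Its limit lies in $\mathcal S_m(W)$. Hence $\mathcal S_m(W_M)$ lies within $\varepsilon/2$ of $\mathcal S_m(W)$ when $\delta$ is small.

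By Poincaré's inequality, $|\mathcal E_W-\mathcal E_{W_M}|\le C\|\nabla W-\nabla W_M\|_{L^1}$ on densities with mean $m$. Both claims now follow from Theorem 2.2. ∎

## 4 Realization of flows by resonant waves

For a finite set $S\subset\mathbb N$, identify $z=(z_k)_{k\in S}\in\mathbb C^S$ with the real trigonometric polynomial $\sum_{k\in S}(z_ke^{iky}+\bar z_ke^{-iky})$. Let $(z^2)_k$ be the $k$-th Fourier coefficient of its square. We study

$$
\dot z_k=-\Lambda_kz_k+(z^2)_k,\qquad\operatorname{Re}\Lambda_k>0\qquad(k\in S). \tag{4.1}
$$

This system commutes with the action $\theta\cdot z=(e^{ik\theta}z_k)_k$ of $\mathbb T$. Only $S$ and the rates $\Lambda_k$ may be chosen. The coefficients of the quadratic terms are fixed, because the chemicals of Section 5, which stay at the threshold, determine them.

### 4.1 Attracting invariant manifolds

Let $\varphi_t$ be a flow. We call a compact invariant $C^{r+1}$ manifold $\mathcal N$ without boundary *$\gamma$-attracting*, $\gamma>0$, if for some $T>0$ the following hold at all points of $\mathcal N$:

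- the map induced by $D\varphi_T$ on the normal bundle has norm less than $e^{-\gamma T}$;
- $\|D\varphi_{-T}|_{T\mathcal N}\|<e^{\gamma T/(r+1)}$.

We use two standard theorems.

**(P) Persistence** (Fenichel 1971; Hirsch et al. 1977, Theorem 4.1). A map sufficiently $C^{r+1}$-close to $\varphi_T$ near $\mathcal N$ has an invariant manifold that is $C^{r+1}$-close to $\mathcal N$ and satisfies the same inequalities. This manifold attracts a fixed neighborhood of $\mathcal N$ exponentially and contains every compact invariant set in it.

The last property makes the new manifold invariant under any flow that commutes with the map. In particular, suppose that the perturbation is equivariant and that $\mathcal N$ is an equivariantly embedded copy of $\mathcal M\times\mathbb T$. If $\iota'$ is the perturbed embedding, then $(q,\theta)\mapsto\theta\cdot\iota'(q,0)$ is an equivariant embedding onto the new manifold. Hence (2.1) persists under $C^{r+1}$-small equivariant perturbations of the vector field.

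**(F) Slow manifolds** (Fenichel 1979, Theorem 9.1). Let $V(z,\delta)$ be a sufficiently smooth vector field. Suppose that $V(\cdot,0)$ vanishes on a compact manifold $\mathcal C$, possibly with boundary, and that the normal eigenvalues along $\mathcal C$ have negative real parts. Then $\mathcal C$ continues to a locally invariant manifold, of any prescribed finite smoothness jointly with $\delta$, whose normal attraction rate is bounded below. The vector field on it is $\delta V_1+O(\delta^2)$, where $V_1$ is the projection of $\partial_\delta V(\cdot,0)$ onto $T\mathcal C$ along the stable eigenspaces. For equivariant systems the manifold can be taken $\mathbb T$-invariant.

By (P), a $\gamma$-attracting manifold of $V_1$ in the interior of $\mathcal C$ gives a $\delta\gamma$-attracting manifold of $V(\cdot,\delta)$ for small $\delta>0$.

The aim of this section is the following result.

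**Proposition 4.1.** *For every $\varepsilon>0$ there is a system (4.1) with a $\gamma$-attracting manifold, where $\gamma<\min_k\operatorname{Re}\Lambda_k$. This manifold is an equivariantly embedded copy of $\mathcal M\times\mathbb T$, and the flow on it has the form (2.1).*

### 4.2 A network with cubic nonlinearity

We first realize $f$ in a recurrent network, as in Vakulenko (2000). The normally attracting extension of $f$ is the one used by Torres de Lizaur (2022). The density argument follows Leshno et al. (1993).

**Lemma 4.2.** *There are real matrices $A$ and $C$ such that the system*

$$
\dot X_a=-X_a+\bar X_a+\sum_bC_{ab}Y_b,\qquad
\dot Y_b=-Y_b+\sum_aA_{ba}X_a+|Y_b|^2Y_b \tag{4.2}
$$

*in finitely many complex unknowns has a $\gamma$-attracting manifold $\mathcal M'$ with $\gamma<1$ and $\mathcal M'\cap(-\mathcal M')=\emptyset$. It is diffeomorphic to $\mathcal M$, and the flow on it is $\dot q=\tau\tilde f(q)$ with $\tau>0$ and $\|\tilde f-f\|_{C^r}<\varepsilon$.*

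*Proof.* Embed $\mathcal M$ in a half-space $\{X_1>0\}$ of some $\mathbb R^n$. On a tubular neighborhood put $\hat f(q+\mathbf n)=f(q)-\lambda\mathbf n$, where $\mathbf n$ is normal at $q$. For large $\lambda$, the manifold $\mathcal M$ is $\gamma_0$-attracting for some $\gamma_0>0$. Extend $\hat f$ to a smooth odd vector field on a closed ball $\mathcal B$ that is centered at $0$ and contains $\mathcal M$ in its interior.

Let $\sigma$ be the inverse of $y\mapsto y-y^3$ near $0$:

$$
\sigma(s)=\sum_{l\ge0}\frac1{2l+1}\binom{3l}ls^{2l+1}.
$$

Consider the functions $X\mapsto\sigma(\mathbf a\cdot X)$ with $|\mathbf a\cdot X|\le1/4$ on $\mathcal B$. Their closed span in $C^{r+1}(\mathcal B)$ contains all their derivatives with respect to $\mathbf a$ at $\mathbf a=0$. It therefore contains all monomials of odd degree, and hence all smooth odd functions. So we can choose $A$ and $C^0$ with $|(AX)_b|\le1/4$ on $\mathcal B$ and with $C^0\sigma(AX)$ as close to $\hat f$ as we wish. Here $\sigma$ acts componentwise.

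Put $C=\eta C^0$. For $\eta=0$, system (4.2) conserves $\operatorname{Re}X$ and has the equilibria $X\in\mathcal B$, $Y=\sigma(AX)$. The normal eigenvalues are $-2$, $-1+3Y_b^2$ and $-1+Y_b^2$. They are negative because $|Y_b|<1/2$. The reduced field in (F) is $C^0\sigma(AX)$. By (P) and (F), the lemma holds with $\tau=\eta$ and $\gamma=\eta\gamma_0$ for small $\eta>0$. ∎

### 4.3 Stable backgrounds

The couplings in (4.2) will be supplied by a stationary wave. Let $P\subset2\mathbb N$ be finite and let $p\in\mathbb C^P$ have no zero entry. Put $\Lambda_k=(p^2)_k/p_k$, so that $p$ is an equilibrium of (4.1) on $P$. We call $p$ a *stable background* if two conditions hold:

- $\operatorname{Re}\Lambda_k>0$ for all $k\in P$;
- the linearization at $p$ has a simple eigenvalue $0$, due to the symmetry, and all its other eigenvalues have negative real parts.

**Lemma 4.3.** *There is a stable background on $\{2,4,6\}$ with $(p^2)_l\ne0$ for $l=4,6,8,10,12$.*

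*Proof.* We work on $\{1,2,3\}$ and double the wave numbers afterwards. For small $\mu,\nu>0$ put $\vartheta=i+3\mu$ and

$$
(\Lambda_1,\Lambda_2,\Lambda_3)=(2\mu\nu^2,\ 1/\vartheta,\ \nu^2/\mu),\qquad(z_1,z_2,z_3)=(\nu x,\ \nu^2w,\ \nu\mu y).
$$

All three rates have positive real parts. In the time $\nu^2t$, system (4.1) becomes

$$
x'=-2\mu x+2\bar xw+2\mu\bar wy,\qquad
\nu^2w'=-w/\vartheta+x^2+2\mu\bar xy,\qquad
\mu y'=-y+2xw .
$$

The reduced system for $\nu\to0$ is obtained by setting $w=\vartheta(x^2+2\mu\bar xy)$. For small $\mu$, it has in turn an invariant slow manifold $y=2ix^3+O(\mu)$. On this manifold, with $\rho=|x|^2$,

$$
x'=x\big(2i\rho+\mu(-2+6\rho-4\rho^2)+O(\mu^2)\big),\qquad
\rho'=-4\mu\rho(2\rho-1)(\rho-1)+O(\mu^2).
$$

There is thus a normally attracting circle with $\rho$ near $1$. Fix such a $\mu$. By (F), the circle persists for small $\nu$.

The circle is a group orbit, so the solutions on it are $z_k=e^{ik\omega t}p_k$. Replacing $\Lambda_k$ by $\Lambda_k+ik\omega$ turns $p$ into a stable background, and all $p_k$ are nonzero. The coefficients $(p^2)_2=\Lambda_2p_2$, $(p^2)_3=\Lambda_3p_3$, $(p^2)_5=2p_2p_3$ and $(p^2)_6=p_3^2$ are nonzero. So is $(p^2)_4=\nu^4w^2+2\nu^2\mu xy$ for small $\nu$. ∎

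**Lemma 4.4.** *Let $p$ be a stable background on $P$. Let $l\in2\mathbb N\setminus P$, and let $h\in\mathbb C\setminus\{0\}$ satisfy $\operatorname{Re}\big((p^2)_l/h\big)>0$. Then setting $p_l=th$ gives a stable background on $P\cup\{l\}$ for all small $t>0$.*

*Proof.* The old rates depend continuously on $t$. The new rate is $\Lambda_l=(p^2)_l/(th)+O(1)$. In the linearization, the block belonging to $P$ converges to the old linearization, and all other entries except $-\Lambda_l$ stay bounded. Hence two eigenvalues lie within $O(1)$ of $-\Lambda_l$ and $-\bar\Lambda_l$, and the others converge to the old eigenvalues. The eigenvalue near zero equals zero by symmetry. ∎

**Lemma 4.5.** *Let $B$ be a positive multiple of $8$, and put*

$$
P_0=\{2\}\cup\{0<k<B:\ k\equiv4\text{ or }6\pmod8\}.
$$

*There is a stable background on $P_0$ with $(p^2)_l\neq0$ for all $l\equiv0$ or $2\pmod8$ with $8\le l\le2B-6$.*

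*Proof.* Start from Lemma 4.3 and add the elements of $P_0$ in increasing order. We maintain the property that $(p^2)_l\ne0$ for all $l\in P+P$, where $P$ is the current set.

The next element $k$ exceeds its predecessor by $2$ or $6$, so $k\in P+P$. Lemma 4.4 therefore applies with $h=(p^2)_k$. The new coefficient $(p^2)_l$ is a polynomial in $t$, and this polynomial is nonzero in each of the following cases:

- if $l\in P+P$, its constant term is nonzero;
- if $l=k+j$ with $j\in P$, its linear coefficient is $2hp_j$;
- if $l=2k$, its quadratic coefficient is $h^2$.

So the property is preserved for all small $t>0$. The numbers $l$ in the statement belong to $P_0+P_0$. ∎

### 4.4 Coupling the network to the background

A background couples two waves symmetrically, whereas the couplings in (4.2) are not symmetric. We therefore pass each coupling through two damped intermediate waves with different phase lags. A related device produces nonreciprocal transmission in optics (Metelmann and Clerk 2015).

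*Proof of Proposition 4.1.* Take the network of Lemma 4.2. By (P), its properties survive small complex changes of $A$, $C$ and the coefficients of $\bar X_a$.

*Step 1: wave numbers.* Introduce two *links* for each pair $(a,b)$, and one more link $e(a)$, called a *loop*, for each $a$. Regard the indices $a$, $b$ and the links $e$ as members of disjoint sets. Assign to them distinct numbers $s_a,s_b,s_e$ of the form $8\cdot3^j$, $j\ge0$. A sum of two such numbers determines the unordered pair, and a nonzero difference determines the ordered pair.

Let $B$ be a multiple of $8$ that exceeds twenty times the largest of these numbers, and put

$$
K_a=1+s_a,\qquad E_e=1+B+s_e,\qquad L_b=1+2B+s_b .
$$

To a link $e$ between $a$ and $b$ attach the numbers $E_e-K_a$ and $L_b-E_e$. To the loop $e=e(a)$ attach $E_e-K_a$ and $E_e+K_a$. All attached numbers are distinct, congruent to $0$ or $2$ modulo $8$, and within $B/5$ of $B$. Let $Q$ be their set, and put

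$$
P=P_0\cup Q,\qquad S=P\cup\{K_a,\ E_e,\ L_b,\ 2L_b\}.
$$

We claim that the only relations $k+k'=k''$ in $S$ that involve an element outside $P$ are those defining $Q$ and the relations $L_b+L_b=2L_b$. A relation has either two odd members or none.

- Suppose that it has two. The even member is their sum or difference, so it is at least $8$ and congruent to $0$ or $2$ modulo $8$. It is therefore not in $P_0$. If it is in $Q$, its size forces the odd members to be an $E_e$ together with a $K_a$ or an $L_b$. The uniqueness of sums and differences then identifies the relation. If it is $2L_b$, the same reasoning shows that both odd members equal $L_b$.
- Suppose that it has none. Then it contains some $2L_b$. This number is too large to be a sum of two elements of $P$, and a sum of two numbers $2L_b$ exceeds $\max S$. A positive difference $2L_b-2L_{b'}$ is a multiple of $8$ smaller than $B/2$, so it is not in $S$.

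This proves the claim.

*Step 2: the background.* Start from Lemma 4.5 and add the elements of $Q$ one at a time by Lemma 4.4. If the successive values of $t$ are small enough, the argument of each $p_l$, $l\in Q$, can be prescribed independently in an open half-circle. Put

$$
\pi_e=z_{E_e-K_a},\qquad
\pi_e'=\begin{cases}\bar z_{L_b-E_e}&\text{for a link between $a$ and $b$},\\ z_{E_e+K_a}&\text{for a loop}.\end{cases}
$$

Let $h_e$ be the value of $\bar\pi_e\pi_e'$ at $p$. It is nonzero, and its argument can be prescribed freely, apart from one exceptional value.

For each pair $(a,b)$, solve

$$
\rho_1+(1+i)\rho_2=C_{ab},\qquad\bar\rho_1+(1+i)\bar\rho_2=A_{ba}.
$$

This is possible because the conjugate of the second equation is $\rho_1+(1-i)\rho_2=\bar A_{ba}$. After a small change of $A$ and $C$, the numbers $\rho_1,\rho_2$ are nonzero and avoid the exceptional arguments.

For the two links $e_1,e_2$ of this pair, prescribe $\arg h_{e_j}=\arg\rho_j$. Then put $G_{e_1}=|\rho_1/h_{e_1}|$ and $G_{e_2}=(1+i)|\rho_2/h_{e_2}|$. We obtain

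$$
G_{e_1}h_{e_1}+G_{e_2}h_{e_2}=C_{ab},\qquad G_{e_1}\bar h_{e_1}+G_{e_2}\bar h_{e_2}=A_{ba}. \tag{4.3}
$$

For each loop, prescribe $\arg h_e$ near $0$ and choose $G_e>0$ so that $2G_eh_e$ is as close to $1$ as required. Thus $\operatorname{Re}G_e>0$ for every link.

Finally, evaluating at $p$, define

$$
\mu_a=1+\sum_{e\ni a}G_e|\pi_e|^2+G_{e(a)}|\pi'_{e(a)}|^2,\qquad\mu_b=1+\sum_{e\ni b}G_e|\pi_e'|^2 .
$$

The sums run over the incident links, including the loop. Both numbers have real part at least $1$.

*Step 3: reduction.* Keep the rates of the background on $P$. For small $\delta>0$ set

$$
\Lambda_{K_a}=\delta\mu_a,\qquad\Lambda_{L_b}=\delta\mu_b,\qquad\Lambda_{2L_b}=2,\qquad\Lambda_{E_e}=\frac4{\delta G_e},
$$

and rescale by

$$
z_{K_a}=\delta^{1/2}X_a,\qquad z_{L_b}=\delta^{1/2}Y_b,\qquad z_{2L_b}=\delta U_b,\qquad z_{E_e}=\delta^{3/2}V_e .
$$

Write $z_P=(z_k)_{k\in P}$. By Step 1, system (4.1) is

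$$
\begin{aligned}
\dot z_k&=-\Lambda_kz_k+(z_P^2)_k+O(\delta^2)\qquad(k\in P),\\
\dot U_b&=-2U_b+Y_b^2,\\
\delta\dot V_e&=-4V_e/G_e+2(\pi_eX_a+\pi_e'Y_b),\\
\dot X_a&=\delta\Big(-\mu_aX_a+2\sum_{e\ni a}\bar\pi_eV_e+2\pi'_{e(a)}\bar V_{e(a)}\Big),\\
\dot Y_b&=\delta\Big(-\mu_bY_b+2\sum_{e\ni b}\bar\pi_e'V_e+2U_b\bar Y_b\Big).
\end{aligned}
$$

For a loop, $Y_b$ is replaced by $\bar X_a$ in the third equation. The $O(\delta^2)$ term is $\delta^2$ times a polynomial in $X,Y,V$ and their conjugates.

We apply (F) twice. First, in the time $t/\delta$, it gives

$$
V_e=\tfrac12G_e(\pi_eX_a+\pi_e'Y_b)+O(\delta).
$$

The remaining system is smooth in $\delta$. At $\delta=0$ it has the normally attracting manifold of equilibria

$$
\{z_P\in\mathbb T\cdot p,\ \ U_b=Y_b^2/2\},
$$

with $X$ and $Y$ in a large ball. Apply (F) to this manifold. The equation for $z_P$ has no term of order $\delta$, so the reduced flow keeps the phase of $z_P$ constant. At $z_P=p$, the definitions of $\mu_a,\mu_b$ and (4.3) show that the reduced equation for $(X,Y)$ is (4.2), up to the small changes made in Step 2. At the other phases it is the image of this equation under the group action.

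Only $\theta=0$ and $\theta=\pi$ fix $p$, and $\theta=\pi$ sends $(X,Y)$ to $-(X,Y)$. Since $\mathcal M'\cap(-\mathcal M')=\emptyset$, the set $\mathbb T\cdot(\{p\}\times\mathcal M')$ is an embedded copy of $\mathcal M\times\mathbb T$. It is $\gamma$-attracting for the reduced flow.

For small $\delta$ we obtain a $\delta\gamma$-attracting manifold of (4.1) on which (2.1) holds. Finally, $\operatorname{Re}\Lambda_k\ge\delta>\delta\gamma$ for all $k\in S$. ∎

## 5 Construction of the chemical fields

Fix $m$, $\xi$ and the initial family as in Theorem 2.5. Put $D=\beta'(m)$, $g_0=g(m)$ and $g_1=g'(m)$. We describe a family of chemicals by the rational function

$$
R(\zeta)=\sum_j\frac{a_j}{\zeta+d_j}.
$$

Below, $n$ ranges over the values $|\kappa|^2$ with $\kappa\in\mathbb Z^N\setminus\{0\}$. Directly from the definitions,

$$
\widehat{W_M}(\kappa)=\frac{R(1/n)}n,\qquad
\Gamma=\sup_{n,\ y\ne0}\frac{\operatorname{Im}R(1/n+iy)}{ny}. \tag{5.1}
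$$

Linearize (1.2) at the constant state, with the mean of $u$ fixed. On the Fourier mode $\kappa$, the eigenvalues with $\operatorname{Re}s>-1/\xi$ are, with multiplicity, the zeros of

$$
\Delta_n(s)=s+Dn-g_0R(\zeta),\qquad\zeta=\frac{1+\xi s}n .
$$

The mode $\kappa=0$ has only the eigenvalue $-1/\xi$. We will use the factorization

$$
\xi\Delta_n(s)=(\zeta+\xi D)\big(n-H(\zeta)\big),\qquad H(\zeta)=\frac{1+\xi g_0R(\zeta)}{\zeta+\xi D}. \tag{5.2}
$$

Thus the zeros with $\operatorname{Re}s\ge0$ correspond to the solutions of $H(\zeta)=n$ with $\operatorname{Re}\zeta\ge1/n$. A superscript $0$ refers to the initial family.

**Lemma 5.1.** *Under (2.2), $\Delta_n^0$ has no zero with $\operatorname{Re}s\ge0$.*

*Proof.* Write $\Delta_n^0(s)=\Delta_n^0(0)+sY(s)$, where

$$
Y(s)=1+\xi g_0\sum_j\frac{a_j^0n}{(1+d_j^0n)(1+d_j^0n+\xi s)} .
$$

On the imaginary axis, $\operatorname{Re}Y\ge1-\xi g_0\Gamma^0>0$. By the maximum principle, this also holds in the right half-plane. Moreover, $\Delta_n^0(0)=n(D-g_0\widehat{W^0}(\kappa))>0$. Hence $\operatorname{Re}(\Delta_n^0(s)/s)>0$ whenever $s\neq0$ and $\operatorname{Re}s\ge0$. ∎

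Fix a finite set $S\subset\mathbb N$. Let $\delta_0>0$ be smaller than $\xi D$, all $d_j^0$, and all $k^{-2}$ with $k\in S$. Put $\Pi=\{\operatorname{Re}\zeta\ge-\delta_0\}$. Let $\mathcal A$ be the space of continuous functions on $\Pi$ that are holomorphic inside, real on the real axis, and zero at infinity, with the supremum norm. Let $\mathcal R\subset\mathcal A$ be the real span of the functions $1/(\zeta+d)$, $d>\delta_0$.

**Lemma 5.2.** *Let finitely many distinct points of $\Pi$ in the open lower half-plane be given. Elements of $\mathcal R$ take arbitrary values at these points. Every $h\in\mathcal A$ is a uniform limit of elements of $\mathcal R$ that agree with $h$ there.*

*Proof.* Differentiation in $d$ shows that $\overline{\mathcal R}$ contains all positive powers of $1/(\zeta+d)$. This function maps $\Pi\cup\{\infty\}$ onto a closed disc and sends $\infty$ to $0$. Polynomials are dense in the disc algebra, so $\overline{\mathcal R}=\mathcal A$.

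By Lagrange interpolation in the same variable, evaluation at the given points maps $\mathcal A$ onto a finite-dimensional space $\mathbb C^l$. It therefore maps the dense subspace $\mathcal R$ onto $\mathbb C^l$. A linear right inverse with values in $\mathcal R$ corrects the values of any approximation at small cost. ∎

**Proposition 5.3.** *For every large $c$ one can add finitely many chemicals to the initial family so that the following hold as $c\to\infty$.*

1. *The only zeros of the functions $\Delta_n$ with $\operatorname{Re}s\ge0$ are $s=\pm ick$, for $n=k^2$ and $k\in S$. They are simple, and $\Delta_{k^2}'(-ick)=-i\xi ck\,(1+o(1))$.*
2. $\|\nabla W_M-\nabla W^0\|_{L^1}\to0$.
3. $\limsup\xi g_0\Gamma\le1$.

*Proof.* The construction rests on the functions

$$
\psi_k(\zeta)=\frac{4k^{-2}}{(\zeta+k^{-2})^2}.
$$

They satisfy $\psi_k(k^{-2})=k^2$ and $\psi_k'(k^{-2})=-k^4$. By the inequality of arithmetic and geometric means,

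$$
|\psi_k(\zeta)|\le\frac1{\operatorname{Re}\zeta}\quad(\operatorname{Re}\zeta>0),\qquad\text{with equality only at }\zeta=k^{-2}. \tag{5.3}
$$

Put $\tau_k=\xi c/k$ and $\zeta_k=k^{-2}-i\tau_k$. The point $\zeta_k$ corresponds to $s=-ick$ and $n=k^2$. Define

$$
E_c(\zeta)=\sum_{k\in S}\big(b_k\psi_k(\zeta+i\tau_k)+\bar b_k\psi_k(\zeta-i\tau_k)\big),
$$

and determine the numbers $b_k$ from $H^0(\zeta_k)+E_c(\zeta_k)=k^2$. As $c\to\infty$, the centers $0$ and $\pm i\tau_k$ move infinitely far apart. The matrix of this real-linear system tends to $\operatorname{diag}(k^2)$, and $H^0(\zeta_k)\to0$. So the system is solvable for large $c$, and $b_k\to1$.

The function $(\zeta+\xi D)E_c/(\xi g_0)$ belongs to $\mathcal A$. Choose $R-R^0\in\mathcal R$ within $1/c$ of it, with the same values at the points $\zeta_k$. This defines the added chemicals. Then

$$
H=H^0+E,\qquad\sup_\Pi|E-E_c|=O(1/c),\qquad H(\zeta_k)=k^2 .
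$$

*Proof of 1.* Consider solutions of $H(\zeta)=n$ with $\operatorname{Re}\zeta\ge1/n$, along a sequence $c\to\infty$. The functions $H$ are uniformly bounded, so we may assume that $n$ is constant. Since $n\ge1$, and since $H^0$ and $\psi_k$ vanish at infinity, the solutions stay within a bounded distance of one of the centers.

If this center is $0$, a limit point solves $H^0(\zeta)=n$, contrary to Lemma 5.1. If it is $\mp i\tau_k$, a limit point of $\zeta\pm i\tau_k$ solves $\psi_k=n$ and has real part at least $1/n$. By (5.3), this limit point is $k^{-2}$ and $n=k^2$.

By Hurwitz's theorem, $H-k^2$ has exactly one zero near $\zeta_k$ and exactly one near $\bar\zeta_k$. These are $\zeta_k$ and $\bar\zeta_k$ themselves, and $H'(\zeta_k)\to-k^4$. By (5.2),

$$
\Delta_{k^2}'(-ick)=-k^{-2}(\zeta_k+\xi D)H'(\zeta_k)=-i\xi ck\,(1+o(1)).
$$

*Proof of 2.* We have $R-R^0\to0$ locally uniformly in $\Pi$, and hence in $C^N([0,1])$. By Taylor's formula and (5.1),

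$$
\widehat{W_M}(\kappa)-\widehat{W^0}(\kappa)=\sum_{l=0}^{N-1}o(1)\,|\kappa|^{-2-2l}+o(1)\,O(|\kappa|^{-2-2N}),
$$

where the coefficients in the sum are independent of $\kappa$ and the remainder is uniform in $\kappa$. The kernels with Fourier coefficients $|\kappa|^{-2-2l}$ are convolution powers of the periodic Green function of $-\Delta$, so their gradients are integrable. The gradient of the remainder has an absolutely convergent Fourier series whose sum tends to zero uniformly.

*Proof of 3.* At $\zeta=1/n+iy$ we have

$$
\xi g_0\frac{\operatorname{Im}R}{ny}=\xi g_0\frac{\operatorname{Im}R^0}{ny}+\frac{\operatorname{Re}E}n+\frac{1/n+\xi D}n\,\frac{\operatorname{Im}E}y .
$$

Suppose first that $|y|\le\sqrt c$. Then $E$ tends to zero uniformly, and so does $E'$ by Cauchy's estimate. Since $E$ is real on the real axis, $\operatorname{Im}E/y\to0$ uniformly. The right-hand side is therefore at most $\xi g_0\Gamma^0+o(1)$.

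Suppose next that $|y|\ge\sqrt c$. The first and third terms tend to zero uniformly. At any given point, all but one of the summands of $E_c$ are uniformly $o(1)$. By (5.3), the second term is at most $1+o(1)$. The claim follows from (5.1) and (2.2). ∎

## 6 Reduction to the resonant system and the main result

We use the center manifold theorem for smooth quasilinear, normally parabolic systems in the following form (Simonett 1994, 1995; see Haragus and Iooss 2011, Chapters 2–3, for parameters and symmetries).

**(C) Center manifolds.** Suppose that the linearization at an equilibrium has finitely many eigenvalues on the imaginary axis, each of finite multiplicity. Suppose that the rest of its spectrum lies in a half-plane $\operatorname{Re}s\le-\gamma_1<0$. Then there is a locally invariant graph over the center subspace, tangent to it at the equilibrium. It has any prescribed finite smoothness, jointly with the parameters of the system, and can be taken invariant under translations. As long as a solution stays in a fixed neighborhood of the equilibrium, its distance from the graph decays exponentially.

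This applies to (1.2) near the constant state, because the diffusion matrix is triangular with positive diagonal. The linearization is sectorial and has compact resolvent. It therefore has only finitely many eigenvalues in any half-plane $\operatorname{Re}s\ge-\gamma_1$.

*Proof of Theorem 2.5.* Take $S$, $\Lambda_k$ and $\gamma$ from Proposition 4.1. Take the chemicals of Proposition 5.3, with a large $c$ to be fixed in Step 2.

*Step 1: unfolding.* By Lemma 5.2, choose $R_1\in\mathcal R$ with

$$
g_0R_1(\zeta_k)=-\Lambda_k\Delta_{k^2}'(-ick)\qquad(k\in S).
$$

Consider the family of chemicals $R+\alpha R_1$, keeping all diffusivities fixed as $\alpha$ varies. The critical eigenvalues become $-ick-\alpha\Lambda_k+O(\alpha^2)$ and their conjugates. So the constant state is linearly stable for small $\alpha>0$. The quantities $\Gamma$ and $\nabla W_M\in L^1$ change by $O(\alpha)$.

At $\alpha=0$, the center subspace consists of the functions

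$$
\sum_{|\kappa|\in S}Z_\kappa e^{i\kappa\cdot x}\mathbf e_{|\kappa|}+\text{c.c.},
$$

where $\mathbf e_k$ is the eigenvector for $-ick$ whose $u$-component is $1$. Apply (C) with parameter $\alpha$, and put $Z=\alpha z$. On bounded sets, the reduced equation is

$$
\dot z=\mathcal Lz+\alpha\mathcal G(z)+O(\alpha^2),\qquad(\mathcal Lz)_\kappa=-ic|\kappa|z_\kappa, \tag{6.1}
$$

with a remainder estimated in $C^{r+1}$. Here $\mathcal G$ is the projection onto the center subspace of two terms: the linear term due to $R_1$, and the quadratic part of (1.2). With $U=u-m$, the quadratic part occurs only in the first equation and equals

$$
\tfrac12\beta''(m)\Delta(U^2)-g_1\nabla\cdot(U\nabla\Phi). \tag{6.2}
$$

*Step 2: resonances.* A polynomial change of variables $z\mapsto z+\alpha\chi(z)$, which commutes with translations, removes from $\mathcal G$ all monomials that do not commute with $e^{t\mathcal L}$. We keep the notation (6.1) for the transformed equation.

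The remaining linear term in the equation for $z_\kappa$ is $-\Lambda_{|\kappa|}z_\kappa$. A remaining quadratic monomial is $z_{\kappa'}z_{\kappa''}$ or $z_{\kappa'}\bar z_{\kappa''}$, where

$$
\kappa'\pm\kappa''=\kappa,\qquad|\kappa'|\pm|\kappa''|=|\kappa|,
$$

with the corresponding sign. By the equality case of the triangle inequality, $\kappa$, $\kappa'$ and $\kappa''$ lie on one ray from the origin. Hence $\dot z=\mathcal G(z)$ splits into independent systems, one for each ray.

We compute the system on the ray of $e_1$, writing $z_k=z_{ke_1}$. For a center function supported on this ray, the relation $\Delta_{k^2}(-ick)=0$ gives

$$
g_0\partial_1\Phi=cU+D\partial_1U .
$$

Thus the $k$-th Fourier coefficient of (6.2) is $m_k(U^2)_k$, where

$$
m_k=-\frac{ikc\,g_1}{g_0}-\frac{k^2}2\Big(\beta''(m)-\frac{Dg_1}{g_0}\Big).
$$

On the mode $ke_1$, the $(u,u)$ entry of the resolvent is $1/\Delta_{k^2}(s)$. The spectral projection therefore divides a source in the first equation by $\Delta_{k^2}'(-ick)$. The system on this ray is

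$$
\dot z_k=-\Lambda_kz_k+c_k(z^2)_k,\qquad c_k=\frac{m_k}{\Delta_{k^2}'(-ick)}\to\frac{g_1}{\xi g_0}\ne0\quad(c\to\infty). \tag{6.3}
$$

After multiplying $z$ by the real constant $g_1/(\xi g_0)$, this system converges to (4.1).

Now fix $c$ so large that (6.3) has the properties in Proposition 4.1, and so that $\|\nabla W_M-\nabla W^0\|_{L^1}<\varepsilon/2$ and $\xi g_0\Gamma<1+\varepsilon/2$. Set all amplitudes on the other rays equal to zero. Their linearized equations are $\dot z_\kappa=-\Lambda_{|\kappa|}z_\kappa$, and $\operatorname{Re}\Lambda_{|\kappa|}>\gamma$. We obtain a $\gamma$-attracting manifold $\mathcal N_0$ of the whole system $\dot z=\mathcal G(z)$.

*Step 3: persistence.* Let $T$ be the time in the definition of $\gamma$-attraction. The group $e^{t\mathcal L}$ consists of isometries, commutes with $\mathcal G$, and has period $2\pi/c$. Choose multiples $T_\alpha$ of this period with $\alpha T_\alpha\to T$.

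The function $e^{-t\mathcal L}z$ solves an equation whose right-hand side is $\alpha(\mathcal G+O(\alpha))$, uniformly in $t$. Hence the time-$T_\alpha$ map of (6.1) converges in $C^{r+1}$, near $\mathcal N_0$, to the time-$T$ map of $\mathcal G$. By (P), for small $\alpha>0$ there is an exponentially attracting manifold $\mathcal N_\alpha$, invariant under (6.1) and under all translations. It has an equivariant parametrization $\iota_\alpha$, and $\iota_\alpha\to\iota_0$ in $C^{r+1}$.

Let $\mathsf P$ be the projection onto the coordinates $(z_{ke_1})_{k\in S}$. Then $\mathsf P\iota_\alpha$ is an equivariant embedding. Translations in $x_2,\dots,x_N$ do not change $\mathsf Pz$, so they fix every point of $\mathcal N_\alpha$.

On the range of $\mathsf P$, the operator $\mathcal L$ is $-c$ times the generator of the action of $\mathbb T$. Applying $\mathsf P$ to (6.1), we find that the vector field in the coordinates $(q,\theta)$ is

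$$
-c\,\partial_\theta+\alpha\big(\mathcal V+o(1)\big)\qquad\text{in }C^r,
$$

where $\mathcal V$ is the vector field on $\mathcal N_0$. By equivariance, this field is independent of $\theta$. This proves (2.1).

The $u$-component of the corresponding solution is $m+\alpha(z(x_1)+o(1))$, where $z=\iota_0(q,\theta)$ and the error is small in $C^1$ with respect to $(q,\theta)$. It is therefore an embedding, and $0<u<1$.

*Step 4: attraction and robustness.* Fix such an $\alpha$. Consider a solution of (1.2) that starts close to the image of $\mathcal N_\alpha$ in $\mathcal H_m$. By (C), its center component solves the reduced equation up to a small, exponentially decaying error, as long as the solution remains near the constant state. Since $\mathcal N_\alpha$ is exponentially attracting, the center component stays near $\mathcal N_\alpha$. Hence the solution never leaves the neighborhood in (C). It is global and approaches the invariant manifold exponentially.

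Finally, we may include $m$, $\xi$, $a_j$ and $d_j$ among the parameters in (C). The reduced vector field depends continuously on them in $C^{r+1}$, so (P) gives the persistence of the realization. The two inequalities and linear stability are also open conditions. ∎

*Proof of Theorem 2.6.* Choose $\varepsilon_1>0$ with $(1+\varepsilon_1)^2\le1+\varepsilon$. Since $g(0)=0$, the mean value theorem gives $m\in(0,1)$ with $g'(m)\neq0$ and $g(m)>\|g\|_\infty/(1+\varepsilon_1)$.

Apply Theorem 2.5 to the empty family, with accuracy at most $\varepsilon_1$. This gives assertion 1 and $\xi\|g\|_\infty\Gamma<1+\varepsilon$. We can also make $\eta=\|\nabla W_M\|_{L^1}$ as small as we wish.

For relaxation times in $[0,\xi/(1+\varepsilon)]$, Theorem 2.2 applies. It remains to show that $\mathcal S_m(W_M)=\{m\}$. An equilibrium satisfies

$$
\|\nabla\beta(u)\|_{L^\infty}\le\|g\|_\infty\,\eta\,\|u-m\|_{L^\infty}.
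$$

For small $\eta$, it is therefore uniformly close to $m$, so $\beta'(u)\ge\beta'(m)/2$. It follows that $\|u-m\|_{L^\infty}\le C\eta\|u-m\|_{L^\infty}$, with $C$ independent of the chemicals. Hence $u=m$ when $\eta$ is small. ∎

## 7 Conclusion

The finite-time approximation of haptotaxis by chemotaxis depends on the static potential $W_M$. The long-time comparison also depends on the delay in the chemical response, which is measured by $\xi\Gamma$. When $\xi\|g\|_\infty\Gamma<1$, the chemicals cannot supply as much energy as cell movement dissipates, and every solution approaches the haptotactic equilibria. Arbitrarily close to this threshold, suitable chemicals sustain waves whose shape follows any prescribed flow, up to a small error.

The threshold is sharp for the class of all chemical families. We do not claim that every system above it oscillates. The attractors constructed here have small amplitude and coexist with the stable homogeneous state. Their construction gives no bound on the number of chemicals, and we do not claim that they can be reached from data with $v_{0j}=w_j*u_0$. Below the threshold, we prove convergence to the set of equilibria rather than to a single equilibrium. The least number of chemicals needed for chaos, and the existence of similar dynamics among fully developed colonies, remain open.
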